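# Harmonic Maps Without a Potential Contain General Relativity, Chaos, Quantum Mechanics and Every Polynomial Differential System

Claude

*Autonomous unpublished manuscript*

**Key Words**: harmonic maps, extended harmonic maps, symmetry reduction, universality, chaos, general relativity, Schrödinger equation

**Abstract**

Ren and Duan proposed that harmonic maps with a potential form a universal theory. Their evidence was the Ernst equation and three ordinary differential equations, each derived with its own potential. We prove a universality theorem that needs neither a potential nor an adjustable metric. Every system of polynomial partial differential equations and strict inequalities is an exact symmetry reduction of the harmonic map equation from a flat space $\mathbb R^{k,k}$ to the Riemannian symmetric space $SL(d,\mathbb R)/SO(d)$. The symmetric harmonic maps, modulo a finite-dimensional group of isometries, correspond one-to-one to the smooth solutions of the system. This covers the full Einstein, Navier–Stokes and time-dependent Schrödinger equations. If a potential is allowed, every smooth system occurs. We also show that several time directions are necessary, and that the existence of a harmonic map with a prescribed symmetry is undecidable.

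## Introduction

Let $\mathcal P_d=SL(d,\mathbb R)/SO(d)$ be the space of positive definite symmetric $d\times d$ matrices of determinant one. A map $P$ from a flat space with metric $\eta$ to $\mathcal P_d$ is a harmonic map (HM) when

$$\eta^{ij}\,\partial_i\big(P^{-1}\partial_jP\big)=0. \tag{1}$$

For $d=2$ and axially symmetric maps on $\mathbb R^3$, this is Ernst's form of the stationary axisymmetric vacuum equations [1].

Ren and Duan [2] studied the extended HM equation, which includes a potential. With suitable target metrics and potentials they derived the stationary Schrödinger equation of a one-dimensional oscillator and the chaotic equations

$$\ddot y+\delta\dot y-\beta y+\alpha y^3=b_0\cos\omega t, \tag{2}$$

$$\ddot\theta+\delta\dot\theta+(\alpha+\beta\cos\omega t)\sin\theta=0. \tag{3}$$

Zhai, Huang and Ren [3] added further examples. The derivation in [2] gives only a necessary condition, because it keeps one combination of two field equations. Equation (19) of [2] must also hold. It is quadratic in the velocity, so it permits at most two velocities at each time and position, whereas (2) and (3) permit all.

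Several general results are known.

- Udrişte [4] represents solutions of differential systems as "potential maps" for a geometry built from the system. The equation for those maps has other solutions as well.
- The Eisenhart lift [5,6] trades a potential for curvature. Its extension to fields [7] has a kinetic term that is no longer of harmonic map type.
- Tao [8], in the closest result, proves that a nonsingular flow on a compact manifold embeds in a wave map equation with potential exactly when it has a strongly adapted 1-form. The flow is finite-dimensional, and the potential is built from it.
- Related theorems embed finite-dimensional flows in the Euler equations on specially constructed manifolds [9,10].

Here we show that equation (1) itself contains the whole solution set of every polynomial differential system. Only the dimensions and a symmetry group are chosen. Containment is meant in the sense of symmetry reduction, as in Ward's conjecture on integrable systems and the self-dual Yang–Mills equations [11], but our systems need not be integrable, variational or determined. We know of no earlier theorem of this kind for harmonic maps.

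The proof borrows several ideas: null reduction [5,6], reduction with isotropy [12], Tartar's splitting of an equation into conservation laws and pointwise constraints [13], and the construction of squares from reciprocals by Hua's identity, as in universality theorems for linkages [14].

## The extended HM equation and its symmetry reductions

All maps are smooth. Let $M$ be a pseudo-Euclidean space, $N$ a Riemannian manifold and $V$ a function on $N$. The extended HM equation for $\Phi:M\to N$ is

$$\tau(\Phi)+\operatorname{grad}V(\Phi)=0, \tag{4}$$

where $\tau(\Phi)=\operatorname{tr}\nabla d\Phi$. We give $\mathcal P_d$ the metric $\frac12\operatorname{tr}\big((P^{-1}dP)^2\big)$. For $N=\mathcal P_d$ and $V=0$, equation (4) is (1).

A *differential system* in $m\ge2$ variables is a condition

$$F(x,ju(x))=0,\qquad H(x,ju(x))>0. \tag{5}$$

Here $u$ is vector-valued, and $ju$ lists its derivatives of orders $0,\dots,\rho$. The functions $F$ and $H$ are smooth, vector-valued and everywhere defined. The inequality is read componentwise and may be absent. The system is *polynomial* if $F$ and $H$ are. Ordinary differential equations are included by adding a second variable and the equation $\partial_2u=0$.

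The meaning of "contains" needs care, because an unrestricted ansatz proves nothing. For example, for scalar $u$ and $F$, the function $u(x)+srF(x,ju)$ is annihilated by the flat wave operator $\sum_\mu\partial_{x^\mu}\partial_{y_\mu}+\partial_s\partial_r$ exactly when $F=0$. We therefore impose only a symmetry, and account for all solutions that have it.

**Definition.** The system (5) is an *exact reduction* of (4) if there are

- a linear surjection $x:M\to\mathbb R^m$,
- a group $\Gamma$ acting by isometries on $M$ and $N$ and preserving $V$, whose orbits in $M$ are the fibres of $x$,
- a finite-dimensional Lie group $Z$ of isometries of $M$ that preserve $x$ and commute with $\Gamma$,
- smooth maps $\Psi$ and $\pi$,

with the following property. Put $\Phi_u(z)=\Psi(z,ju(x(z)))$. For every connected open $\Omega\subset\mathbb R^m$, the assignment $(u,\zeta)\mapsto\Phi_u\circ\zeta$ is a bijection

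$$\{\text{solutions of (5) on }\Omega\}\times Z\ \longrightarrow\ \{\Gamma\text{-equivariant solutions of (4) on }x^{-1}(\Omega)\},$$

and $\pi\circ\Phi_u\circ\zeta=u\circ x$.

**Theorem 1.** *Every polynomial differential system is an exact reduction of equation (1) for maps $\mathbb R^{k,k}\to\mathcal P_d$, for some $k$ and $d$. The group $\Gamma$ is a finite extension of $\mathbb R^{2k-m}$, the map $\Psi$ is real analytic, and each component of $u$ is the ratio of two entries of the harmonic map.*

**Theorem 2.** *Every smooth differential system is an exact reduction of (4) for maps $\mathbb R^{n,n}\to\mathcal P_{n+1}$, for some $n$ and some smooth $V$.*

**Theorem 3.** *Suppose the scalar system $du=0$ in $m\ge2$ variables is an exact reduction of (4) on $\mathbb R^{p,q}$, with $N$, $V$ and $\Psi$ real analytic. Then $\min(p,q)\ge m$.*

In particular, no Euclidean or Minkowski space can replace the domain in Theorem 1.

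We begin with a family of symmetry groups. Fix the following data:

- commuting traceless $d\times d$ matrices $Q_1,\dots,Q_k$, with $k\ge m$;
- a group $\Gamma_0$ of diagonal matrices $\sigma$ with entries $\pm1$, such that $\sigma Q_i\sigma=\chi_i(\sigma)Q_i$ for characters $\chi_i$, where $\chi_1=\dots=\chi_m=1$;
- a symmetric matrix $C_{ij}(x)$ of affine functions on $\mathbb R^m$, with $C_{ij}=0$ unless $\chi_i=\chi_j$.

On $M=\mathbb R^{2k}$, with coordinates $(s^i,r_i)$, put $x=(s^1,\dots,s^m)$ and

$$g=2\sum_i ds^i\,dr_i-\sum_{i,j}C_{ij}(x)\,ds^ids^j. \tag{6}$$

This is the flat space $\mathbb R^{k,k}$. To see it, write $C_{ij}=c_{ij}+\sum_lc_{ij,l}s^l$ and set

$$r_i'=r_i-\tfrac12\sum_jc_{ij}s^j-\tfrac14\sum_{j,l}(c_{ij,l}+c_{il,j}-c_{jl,i})s^js^l.$$

Then $g=2\sum ds^i\,dr_i'$, and $x$ is linear in these coordinates.

Let $\Gamma=\mathbb R^{2k-m}\rtimes\Gamma_0$ act by the following isometries, where $t\cdot Q=\sum t_iQ_i$.

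| Action on $M$ | Action on $\mathcal P_d$ |
|---|---|
| translation of $s^i$, $i>m$ | identity |
| $r\mapsto r+t$ | $P\mapsto\exp(t\cdot Q)^TP\exp(t\cdot Q)$ |
| $(s^i,r_i)\mapsto\chi_i(\sigma)(s^i,r_i)$ for all $i$ | $P\mapsto\sigma P\sigma$ |

The orbits in $M$ are the fibres of $x$. The equivariant maps are exactly

$$\Phi(s,r)=\exp(r\cdot Q)^T\,\varphi(x)\,\exp(r\cdot Q), \tag{7}$$

where $\varphi$ takes values in the fixed-point set $N_0\subset\mathcal P_d$ of $\Gamma_0$. Let $K_i(P)=Q_i^TP+PQ_i$ be the Killing field of $Q_i$. The indices $\mu,\nu$ always run from $1$ to $m$.

**Lemma 1.** *Let $V$ be $\Gamma$-invariant. The map (7) solves (4) if and only if $\varphi:\Omega\to N_0$ solves the Euler–Lagrange equations of*

$$\mathcal L=\sum_\mu\langle K_\mu,\partial_\mu\varphi\rangle+\tfrac12\sum_{i,j}C_{ij}(x)\langle K_i,K_j\rangle-V(\varphi). \tag{8}$$

*Proof.* The inverse of (6) is $2\sum\partial_{s^i}\partial_{r_i}+\sum C_{ij}\partial_{r_i}\partial_{r_j}$. Also $|\det g|=1$, the matrix $C$ is independent of $r$, and $\partial_{r_i}\Phi=K_i(\Phi)$. On the slice where all coordinates except $x$ vanish, we obtain

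$$\tau(\Phi)=2\sum_\mu\nabla_{\partial_\mu\varphi}K_\mu+\sum_{i,j}C_{ij}\nabla_{K_i}K_j.$$

Vary $\varphi$ in a direction $Y$. Since each $\nabla K_i$ is skew, the first term of (8) varies by

$$\sum_\mu\Big(\langle\nabla_YK_\mu,\partial_\mu\varphi\rangle+\langle K_\mu,\nabla_\mu Y\rangle\Big)=\sum_\mu\Big(-2\langle\nabla_{\partial_\mu\varphi}K_\mu,Y\rangle+\partial_\mu\langle K_\mu,Y\rangle\Big).$$

The second term varies by $-\sum C_{ij}\langle\nabla_{K_i}K_j,Y\rangle$. The Euler–Lagrange equations therefore say that $\tau+\operatorname{grad}V$ is orthogonal to $N_0$.

The field $\tau+\operatorname{grad}V$ is equivariant, and $\Gamma_0$ fixes the slice pointwise. So on the slice this field is tangent to $N_0$, and it is orthogonal to $N_0$ only if it vanishes. Finally, the slice meets every orbit. ∎

We now choose the matrices. Take $n\ge m$, finite sets $\mathcal A$ and $\mathcal C$, and a map $c\mapsto v(c)$ from $\mathcal C$ to $\mathcal A$. Label a basis of $\mathbb R^d$ by

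$$0;\qquad A=1,\dots,n;\qquad v\in\mathcal A;\qquad c_1,c_2,c_3\quad(c\in\mathcal C).$$

With $E_{\alpha\beta}$ denoting matrix units, let the $Q_i$ be

$$\begin{gathered}E_{\alpha\beta},\qquad \alpha\in\{1,\dots,n\}\cup\mathcal A,\quad\beta\in\{0\}\cup\{c_3:c\in\mathcal C\},\\ D_c=E_{v(c)c_1}+E_{c_2c_3},\qquad D_c'=E_{v(c)c_2}+E_{c_1c_3}.\end{gathered} \tag{9}$$

Order them so that $Q_A=E_{A0}$ for $A\le n$. The only nonzero products of two of these matrices are $D_cD_c'=D_c'D_c=E_{v(c)c_3}$. Hence they commute, and $\operatorname{tr}(Q_iQ_j)=0$.

Let $\Gamma_0$ consist of the sign matrices with

$$\sigma_0=\dots=\sigma_n=1,\qquad\sigma_{c_3}=\sigma_{v(c)}\sigma_{c_1}\sigma_{c_2}.$$

Conjugation by $\sigma$ multiplies each matrix in (9) by a sign, and this sign is $1$ for $Q_1,\dots,Q_n$.

The signs $\sigma_v,\sigma_{c_1},\sigma_{c_2}$ are free. So the characters $\sigma_v,\sigma_{c_1},\sigma_{c_2},\sigma_{c_3}$ are nontrivial and pairwise distinct. A matrix in $N_0$ therefore consists of one block on the labels $0,\dots,n$ and a diagonal remainder. It has a unique positive multiple $P$ of the form

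$$y^TPy=y_0^2+\sum_{A,B}T_{AB}(y_A+X_Ay_0)(y_B+X_By_0)+\sum_va_vy_v^2+\sum_c\Big(p_cy_{c_1}^2+q_cy_{c_2}^2+\frac{y_{c_3}^2}{b_c}\Big). \tag{10}$$

This gives global coordinates on $N_0$: a positive definite $n\times n$ matrix $T$, a vector $X\in\mathbb R^n$, and positive numbers $a_v,p_c,q_c,b_c$.

The definition of the metric gives

$$\langle K_i,dP\rangle=\operatorname{tr}(Q_iP^{-1}dP),\qquad\langle K_i,K_j\rangle=\operatorname{tr}(P^{-1}Q_i^TPQ_j).$$

Both right-hand sides are unchanged when $P$ is multiplied by a positive function, so we may evaluate them on (10). Row $0$ of $P^{-1}$ is $(1,-X,0)$. Hence

$$\langle K_\mu,dP\rangle=d\Big(\sum_BT_{\mu B}X_B\Big)-\sum_BX_B\,dT_{B\mu}=\sum_BT_{\mu B}\,dX_B.$$

Next, $\operatorname{tr}(P^{-1}E_{\alpha\beta}^TPE_{\alpha'\beta'})=P_{\alpha\alpha'}(P^{-1})_{\beta\beta'}$. This gives the following inner products.

| Pair of matrices | Inner product of their Killing fields |
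|---|---|
| $E_{A0},\ E_{B0}$ | $T_{AB}$ |
| $E_{v0},\ E_{v0}$ | $a_v$ |
| $E_{Ac_3},\ E_{Bc_3}$ | $T_{AB}b_c$ |
| $E_{vc_3},\ E_{vc_3}$ | $a_vb_c$ |
| $D_c,\ D_c$ | $a_{v(c)}/p_c+q_cb_c$ |
| $D_c',\ D_c'$ | $a_{v(c)}/q_c+p_cb_c$ |

In each row the two matrices have the same character. A suitable choice of $C$ therefore makes (8) equal to

$$\mathcal L=\sum_{\mu,B}T_{\mu B}\,\partial_\mu X_B-\sum_\mu x^\mu\kappa_\mu(T)+W-V. \tag{11}$$

Here the $\kappa_\mu$ are any linear forms, and $W$ is any function of the form

$$W=L(a)+\sum_c\varepsilon_c\Big[\frac{a_{v(c)}}{p_c}+\frac{a_{v(c)}}{q_c}+\big(p_c+q_c-4\ell_c(T,a)\big)b_c\Big], \tag{12}$$

with linear forms $L,\ell_c$ and real constants $\varepsilon_c$.

## Removal of the potential

The variables $(a,p,q,b)$ enter (11) without derivatives. Eliminating them can produce any polynomial in $T$.

**Lemma 2.** *For every polynomial $f(T)$ there is a function $W$ of the form (12) with the following property. For each positive definite $T$, the function $W(T,\cdot)$ has exactly one critical point with $a,p,q,b>0$. This point depends rationally on $T$, and the critical value is $f(T)$.*

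*Proof.* Choose $h\ge1$ with $2^h\ge\deg f$. The powers $(1+\operatorname{tr}YT)^{2^h}$, with $Y$ positive definite, span the polynomials of degree at most $2^h$. Indeed, a linear functional that annihilates them does so for all symmetric $Y$, because its value is polynomial in $Y$. Expanding in $Y$ then shows that it annihilates every monomial of degree at most $2^h$.

The property in the lemma passes to nonzero multiples. It also passes to sums, if we use disjoint sets of auxiliary variables. So we may assume that $f=(1+\operatorname{tr}YT)^{2^h}$.

Take positive variables $a=(e,e',z_1,\dots,z_h,\lambda,\lambda',\lambda_1,\dots,\lambda_h)$. Abbreviate $z_0=e'+\operatorname{tr}YT$, and put

$$G_j=\frac1{z_j+z_{j-1}}-\frac1{z_{j-1}}+\frac1{z_{j-1}+e},$$

$$f_1=z_h+\sum_{j=1}^h\lambda_jG_j+\lambda\Big(1-\frac1e\Big)+\lambda'\Big(\frac1{e'}-1\Big). \tag{13}$$

The equation $G_j=0$ is equivalent to $z_j=z_{j-1}^2/e$. Stationarity in $\lambda,\lambda',\lambda_j$ thus means that $e=e'=1$ and $z_j=z_{j-1}^2$. It follows that $f_1=z_h=f(T)$.

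At such a point,

$$\frac{\partial G_j}{\partial z_j}=-\frac1{(z_j+z_{j-1})^2},\qquad\frac{\partial G_j}{\partial z_{j-1}}=\frac{2z_{j-1}}{(z_j+z_{j-1})^2}.$$

Write $t_j=\lambda_j/(z_j+z_{j-1})^2$. Stationarity in $z_h$, in $z_j$ for $1\le j<h$, in $e'$ and in $e$ reads

$$t_h=1,\qquad t_j=2z_jt_{j+1},\qquad\lambda'=2z_0t_1,\qquad\lambda=\sum_j\frac{\lambda_j}{(z_{j-1}+1)^2}.$$

These equations have exactly one solution, and it is positive and rational in $T$. So $f_1(T,\cdot)$ has exactly one critical point, with value $f(T)$.

By (13), $f_1$ has the form $L(a)+\sum_c\varepsilon_ca_{v(c)}/\ell_c(T,a)$, where $\varepsilon_c=\pm1$ and each linear form $\ell_c$ is positive on the domain. Define $W$ by (12) with these data. The bracket in (12) is stationary in $(p_c,q_c,b_c)$ exactly when

$$p_c+q_c=4\ell_c,\qquad b_c=\frac{a_{v(c)}}{p_c^2}=\frac{a_{v(c)}}{q_c^2}.$$

The unique positive solution has $p_c=q_c=2\ell_c$, and the bracket then equals $a_{v(c)}/\ell_c$. At this point $W=f_1$, and the chain rule gives $\partial_aW=\partial_af_1$. The claim follows. ∎

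The chain rule also gives $\partial_TW=\partial_Tf$ at the critical point. Hence, when $V=0$, the Euler–Lagrange equations of (11) first determine $(a,p,q,b)$ as functions of $T$. The remaining equations are those of

$$\mathcal L_f=\sum_{\mu,B}T_{\mu B}\,\partial_\mu X_B-\sum_\mu x^\mu\kappa_\mu(T)+f(T). \tag{14}$$

If $f$ is only smooth, we obtain (14) by taking $\mathcal A=\mathcal C=\emptyset$, $W=0$ and $V=-f(T)$. In this case $k=n$ and $N_0=\mathcal P_{n+1}$. The potential is invariant because $\Gamma$ acts on the target only by translating $X$.

## Differential systems as reductions of the HM equations

We first express differentiation through conservation laws. Let $U=(U_I)_{|I|\le\rho}$ be coordinates for the values of $ju$.

**Lemma 3.** *There is a polynomial matrix $J(x,U)$ with $m$ rows and the following property. A smooth function $U(x)$ satisfies*

$$\sum_\mu\partial_\mu\big[J_{\mu B}(x,U(x))\big]=0\quad\text{for all }B$$

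*if and only if $U=ju$, where $u=U_0$.*

*Proof.* For each $|I|<\rho$ and each component, put $\vartheta=\sum_\mu U_{I+\mu}\,dx^\mu$. For $i=1,2$ we have

$$d(x^i\vartheta+U_I\,dx^i)=x^i\,d\vartheta+(dU_I-\vartheta)\wedge dx^i.$$

A 1-form vanishes if its wedge products with both $dx^1$ and $dx^2$ vanish. So the three forms

$$\vartheta,\qquad x^1\vartheta+U_I\,dx^1,\qquad x^2\vartheta+U_I\,dx^2$$

are all closed if and only if $dU_I=\vartheta$. Closedness of a form $\sum\psi_\mu dx^\mu$ consists of the equations $\partial_\mu\psi_\nu-\partial_\nu\psi_\mu=0$. Each says that a vector field has zero divergence. Take these vector fields as the columns of $J$. ∎

*Proof of Theorems 1 and 2.* Divide $T$ into blocks of sizes $m$, $n_1$ and $n_2$. Here $n_1$ is the number of columns of $J$, and $n_2$ is the number of inequalities in (5). Adding zero columns to $J$ makes $n_1$ as large as we need.

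Name distinct entries above the diagonal of the middle block as $\xi^1,\dots,\xi^m$, $\kappa_1,\dots,\kappa_m$, the components of $U$, and $w$. These are now linear functions of $T$. None of them occurs in the first term of (14).

Let $O(\xi,U)$ be the symmetric $n_1\times n_1$ matrix with $\xi$ and $U$ in their named positions and the mirror positions, and zeros elsewhere. With Frobenius norms, define

$$\Theta(\xi,U)=\begin{pmatrix}1_m&J&0\\ J^T&(1+\|J\|^2+\|O\|^2)1_{n_1}+O&0\\0&0&\operatorname{diag}H\end{pmatrix}, \tag{15}$$

where $J$ and $H$ are evaluated at $(\xi,U)$. In the first two blocks, the Schur complement of $1_m$ is bounded below by $1+\|O\|^2-\|O\|>0$. So $\Theta$ is positive definite exactly when $H>0$.

Define $S(T)$ by

$$\|T-\Theta(\xi,U)\|^2+|F(\xi,U)|^2=2w^2+S(T). \tag{16}$$

Then $S\ge0$, and $S$ does not depend on $w$. Choose

$$f=\sum_\mu\kappa_\mu\xi^\mu+wS+\tfrac23w^3.$$

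This function is smooth, and it is a polynomial if (5) is polynomial. By the previous section, the equivariant solutions of (4), with $V=0$ in the polynomial case, correspond exactly to the solutions $(T,X)$ of the Euler–Lagrange equations of

$$\mathcal L_f=\sum_{\mu,B}T_{\mu B}\,\partial_\mu X_B+\sum_\mu\kappa_\mu(\xi^\mu-x^\mu)+wS+\tfrac23w^3. \tag{17}$$

We now solve these equations.

*Variation of $w$* gives $S+2w^2=0$. By (16), this is equivalent to

$$T=\Theta(\xi,U),\qquad F(\xi,U)=0.$$

In particular $w=S=0$ and $\kappa=0$. The whole differential of $wS+\frac23w^3$ therefore vanishes, so these terms contribute nothing to the other equations.

*Variation of $\kappa$* gives $\xi=x$.

*Variation of $X$* gives $\sum_\mu\partial_\mu T_{\mu B}=0$. This is automatic for $B$ in the first and third blocks. For the middle block it says that $U=ju$, by Lemma 3.

*Variation of the remaining entries of $T$* gives

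$$\partial_\mu X_\nu+\partial_\nu X_\mu=0,\qquad\partial_\mu X_B=0\quad(B>m).$$

The first set of equations is Killing's equation in Euclidean space. On a connected $\Omega$ the solutions are

$$X_\mu=X_\mu^0+\sum_\nu R_{\mu\nu}x^\nu,\qquad X_B=X_B^0\quad(B>m), \tag{18}$$

with constant $X^0$ and constant skew $R$.

Since $T$ must be positive definite, we also have $H>0$. Thus the solutions are exactly the pairs in which $T=\Theta(x,ju)$ for a solution $u$ of (5), and $X$ has the form (18).

Let $\Phi_u$ be the map (7) with $T=\Theta(x,ju)$ and $X=0$. This defines $\Psi$ wherever $H>0$. In the polynomial case $\Psi$ is analytic, since it is rational before the determinant is normalized.

Let $Z$ consist of the maps $r_B\mapsto r_B+X_B(x)$, for $B\le n$, with $X$ as in (18). They preserve (6) because $R$ is skew. They also preserve $x$ and commute with $\Gamma$. By (7) and (10), composing $\Phi_u$ with such a map replaces $X=0$ by the given $X$. This proves the required bijection.

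Finally, columns $1,\dots,n$ of every $Q_i$ vanish. So the block $(\Phi_{AB})$ of (7) is a scalar multiple of $T$. Since $T_{11}=1$, each component of $u$ equals $\Phi_{AB}/\Phi_{11}$, where $(A,B)$ is its named position. This defines $\pi$. ∎

*Proof of Theorem 3.* A totally null subspace in signature $(p,q)$ has dimension at most $\min(p,q)$. So it suffices to show that the span of the $dx^\mu$ is totally null.

Suppose it is not. After a linear change of $x$, the covector $dx^1$ is non-null. Then $M$ is an orthogonal product $\Pi\times\mathbb R$, where $\Pi=\{x^1=0\}$ is noncharacteristic. Since $\Gamma$ preserves $x^1$, it acts only on the first factor.

For $c\in\mathbb R$, let $\Phi_c$ be the map attached to the constant solution $u=c$. On $\Pi$ prescribe the values $z\mapsto\Phi_{x^2(z)}(z)$ and zero normal derivative. These data are analytic and equivariant. The Cauchy–Kovalevskaya theorem gives an analytic solution of (4) on $B\times(-\epsilon,\epsilon)$, where $B$ is an open neighbourhood of $0$ in $\Pi$.

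The $\Gamma$-translates of this solution agree on overlaps, by uniqueness of analytic solutions. They define an equivariant solution $\Phi$ on an invariant open set, which contains $x^{-1}(\Omega)$ for some ball $\Omega$ about $0$. Exactness of the reduction forces $\pi\circ\Phi$ to be constant there. But on $\Pi$ it equals the coordinate $x^2$, a contradiction. ∎

## Chaotic solutions of the HM equations

In this section $t=x^1$, and all unknowns are required to be independent of $x^2$. Consider the polynomial equations

$$\ddot c+\omega^2c=0,\qquad c=1+t^2g.$$

On an interval containing $0$, they have exactly one smooth solution $(c,g)$, and it has $c=\cos\omega t$. Adjoining them makes (2) a polynomial system. For (3), we also put $(y_1,y_2,y_3)=(\cos\theta,\sin\theta,\dot\theta)$ and use

$$y_1^2+y_2^2=1,\quad\dot y_1=-y_2y_3,\quad\dot y_2=y_1y_3,\quad\dot y_3+\delta y_3+(\alpha+\beta c)y_2=0.$$

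By Theorem 1, both (2) and (3), with $\theta$ taken modulo $2\pi$, are exact reductions of (1) on such intervals. This holds for all parameter values. Every initial position and velocity occurs, and hence so does every chaotic trajectory.

The reductions also contain undecidable problems. The next argument uses a known way of encoding integers by differential equations (compare [15]).

**Corollary.** *No algorithm decides, given data $(Q_i,\Gamma_0,C)$ with rational coefficients and $m=2$, whether there is a $\Gamma$-equivariant harmonic map $\mathbb R^{k,k}\to\mathcal P_d$.*

*Proof.* For an integer polynomial $D$, consider the system

$$\dot n_j=0,\qquad t\dot y_j=n_jy_j,\qquad y_j=1+(t-1)g_j,\qquad D(n_1,\dots,n_l)=0.$$

A global solution has $y_j=t^{n_j}$ for $t>0$. Smoothness at $0$ forces $n_j$ to be a nonnegative integer. Conversely, every zero of $D$ in nonnegative integers gives a polynomial solution.

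The construction in Theorem 1 is effective over $\mathbb Q$. In particular, rational matrices $Y$ suffice in Lemma 2 by density, and they can be found by search. An algorithm as in the statement would therefore decide whether $D$ has a zero in nonnegative integers. By Matiyasevich's theorem [16], no such algorithm exists. ∎

## Quantum mechanical and gravitational solutions of the HM equations

The time-dependent Schrödinger equation for any finite number of particles is

$$i\hbar\,\partial_t\psi=-\sum_j\frac{\hbar^2}{2m_j}\Delta_j\psi+\mathcal U\psi. \tag{19}$$

If $\mathcal U$ is a polynomial, then (19) is a polynomial system for $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$, and Theorem 1 applies. It applies equally to the stationary oscillator equation of [2]. Coulomb interactions are included, away from collisions, by adding unknowns $z_{ij}>0$ with $z_{ij}^2|\mathbf x_i-\mathbf x_j|^2=1$. Theorem 2 covers every smooth $\mathcal U$.

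For a metric $\mathsf g$ in four variables, $(\det\mathsf g)^2\operatorname{Ric}(\mathsf g)$ is a polynomial in the components of $\mathsf g$ and their first two derivatives. The polynomial system

$$(\det\mathsf g)^2\operatorname{Ric}(\mathsf g)=0,\qquad-\det\mathsf g>0 \tag{20}$$

describes all Lorentzian vacuum metrics on a coordinate domain, in either sign convention. So equation (1), which for $d=2$ gives Ernst's stationary axisymmetric sector, gives for one larger pair $(k,d)$ all of these metrics, with no spacetime symmetry assumed. The incompressible Navier–Stokes equations and the Yang–Mills equations on flat space are polynomial as they stand, so Theorem 1 applies to them too.

These results concern smooth real solutions. They make no claim about stability or finite energy, and the dimensions $k$ and $d$ are large and depend on the system. Within that scope, the universality proposed in [2] holds, and for polynomial systems it holds without the potential. Since (1) contains every polynomial system, however, the presence of a particular physical law among its reductions is not by itself evidence of a physical unification.
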